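# Exact stress-energy of a quantized scalar field in static wormhole spacetimes from the WKB expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

The WKB expansion of $\langle T^\mu_\nu\rangle$ for a quantized scalar field in a static spherically symmetric wormhole is proved to be Borel summable to the exact renormalized tensor. The metric is required to be uniformly analytic, but it need not vary slowly. The mass, the curvature coupling $\xi$ and the temperature are arbitrary, provided that the field is strictly stable. The tensor is also written as an absolutely convergent series whose terms are computed from derivatives of the metric at the point of observation. For a long throat the null energy of the vacuum is found in closed form, with a controlled error. It is negative for $\xi\le0$ and positive for $\xi\ge1/4$.

## I. Introduction

The source of a static traversable wormhole must meet two conditions at the throat, due to Morris and Thorne [1]. With $\rho$ the radial coordinate, they are

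$$
-T^\rho_\rho>0,\qquad T^\rho_\rho-T^t_t<0. \tag{1}
$$

The first says that the radial tension is positive. The second violates the null energy condition, which makes the vacuum of a quantized field a natural candidate for the source.

Testing this candidate is difficult because $\langle T^\mu_\nu\rangle$ depends nonlocally on the metric. Anderson, Hiscock and Samuel [2] split it into an analytic part and a mode sum to be evaluated numerically. Heavy fields have been treated by the DeWitt–Schwinger expansion [3,4], and an infinitely short throat was studied in [5]. For long throats, Khatsymovsky [6] used the WKB method for spins 1 and 1/2.

Popov [7] obtained the scalar tensor through second WKB order, at zero temperature and for $m^2r^2+2\xi>1/4$. He found positive tension for a heavy field with $\xi>0.2538$. Later work treated the high-frequency modes through fourth order [8] and the throat of constant radius [9,10]. In a flaring throat the analytical results of [6–10] are approximations without error bounds. The full tensor in a smooth wormhole was recently computed numerically, at the throat of the zero-tidal geometry [11,12].

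Here it is shown that the expansion begun in [7] determines the tensor exactly. Its Borel sum equals $\langle T^\mu_\nu\rangle_{ren}$ for every throat length above the threshold of instability (Theorem 1). The result includes the Ellis and zero-tidal wormholes, which have no small parameter, as well as the massless minimally coupled field and thermal states. The second of conditions (1) is then decided for long throats (Theorem 2). It fails throughout the range $\xi>0.2538$ proposed in [7].

For a single differential equation, Borel summability of WKB solutions and their expansion in factorial series are known [13–15]. The use of a wave equation for the Borel transform is also classical [16]. The new step is an estimate that is uniform over all modes, survives the mode sum and renormalization, and reaches the stability threshold.

Planck's constant $\hbar$ and the speed of light are set to one.

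## II. A mode-sum expression for $\langle T^\mu_\nu\rangle$

Consider the Euclidean metric

$$
ds^2=f(\rho)d\tau^2+\lambda^2d\rho^2+r^2(\rho)(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad -\infty<\rho<\infty, \tag{2}
$$

with $f,r>0$. The constant $\lambda>0$ stretches the profile, so the length of the throat is proportional to $\lambda$. Primes denote $d/d\rho$. The scalar curvature is $R=2/r^2+\lambda^{-2}\hat R$, where

$$
\hat R=R_2-\frac{4\Box_2r}{r}-\frac{2r'^2}{r^2},\qquad R_2=-\frac{2(\sqrt f)''}{\sqrt f},\qquad \Box_2r=r''+\frac{f'r'}{2f}.
$$

Choose a constant $\nu$ with $\inf(m^2r^2+\nu)>0$, and put

$$
M^2=m^2+\frac{\nu}{r^2},\qquad v=\xi\hat R+\frac{2\xi-\nu}{r^2},\qquad h=r^2\sqrt f .
$$

Two settings are treated together.

* **(S)** $\nu=2\xi$ and $\lambda$ is arbitrary. This is the expansion of [7], with $1/M$ equal to the length $L_\star$ used there.
* **(F)** $\nu$ is any admissible constant and $\lambda=1$. Powers of $\lambda$ then only count orders. This setting covers the fields with $\inf(m^2r^2+2\xi)\le0$.

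In both settings $m^2+\xi R=M^2+\lambda^{-2}v$.

The metric is assumed to be uniformly analytic: for some $C_0$, all real $\rho$ and all $k\ge1$,

$$
|\partial_\rho^k\ln f|+|\partial_\rho^k\ln r|\le k!\,(C_0M)^k. \tag{3}
$$

The constant $C_0$ need not be small. Since $r^{-2}\le CM^2$, condition (3) gives $|v|\le CM^2$. Hence the number

$$
\lambda_c=\inf\Big\{\lambda>0:\ \int h\,[\phi'^2+(\lambda^2M^2+v)\phi^2]\,d\rho\ge0\ \text{ for all }\phi\in C_0^\infty(\mathbb R)\Big\} \tag{4}
$$

is finite. For $\lambda<\lambda_c$ the field has growing spherical modes and no ground state. We assume $\lambda>\lambda_c$. Then

$$
\mathcal L\equiv-\Box+m^2+\xi R\ \ge\ (1-\lambda_c^2/\lambda^2)M^2, \tag{5}
$$

and the state is defined by the Euclidean Green's function $G_E=\mathcal L^{-1}$.

Separation of variables [2] gives

$$
G_E=\Sigma\big[\cos\omega(\tau-\tilde\tau)\,P_l(\mathbf n\cdot\tilde{\mathbf n})\,p(\rho_<)q(\rho_>)\big],\qquad
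\Sigma=\frac1{4\pi^2}\int_0^\infty d\omega\sum_{l=0}^\infty(2l+1).
$$

At temperature $1/\beta$ the integral is replaced by $(\pi/\beta)\sum_{j\in\mathbb Z}$, with $\omega=2\pi|j|/\beta$. The modes $p$ and $q$ are recessive at $-\infty$ and $+\infty$ respectively, and satisfy

$$
\frac{(hp')'}{h}=(\lambda^2\Omega^2+v)p,\qquad \Omega^2=\frac{\omega^2}{f}+\frac{l(l+1)}{r^2}+M^2,\qquad h(p'q-pq')=\lambda. \tag{6}
$$

By the field equation, the stress-energy tensor is obtained from a two-point function $F$ through

$$
D^\mu_\nu F=[\nabla^\mu\tilde\nabla_\nu F]+\mathcal N^\mu_\nu[F],\qquad
\mathcal N^\mu_\nu=(\xi-\tfrac14)\delta^\mu_\nu\Box-\xi\nabla^\mu\nabla_\nu+\xi R^\mu_\nu ,
$$

where brackets denote the coincidence limit. Put $w=pq$ and use (6) to eliminate $p'q'$. One mode then contributes

$$
\mathcal Dw={\rm diag}\Big(\frac{\omega^2w}{f},\ \tfrac12\Box w-(\Omega^2+\lambda^{-2}v)w,\ \frac{l(l+1)w}{2r^2},\ \frac{l(l+1)w}{2r^2}\Big)+\mathcal Nw. \tag{7}
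$$

Tensor indices are suppressed from now on. We have $\mathcal D=\mathcal D_0+\lambda^{-2}\mathcal D_1$. Here $\mathcal D_0$ is multiplication by a quantity of order $\Omega^2$, and $\mathcal D_1$ is a second-order operator in $\rho$ that does not depend on $\omega$, $l$ or $m$.

We use the DeWitt–Schwinger renormalization [17] in its proper-time form. Let $K(s)$ be the kernel of $e^{-s(\mathcal L-m^2)}$. As $s\to0$,

$$
\Theta(s)\equiv DK(s)\sim\sum_{j\ge0}\Theta_js^{j-3},
$$

where $\Theta_j$ is a local curvature tensor with $2j$ derivatives. The renormalized tensor is

$$
\langle T\rangle_{ren}=\int_0^\infty\big[e^{-m^2s}\Theta(s)-\Theta_{DS}(s)\big]ds,\qquad
\Theta_{DS}=e^{-m^2s}\Big(\frac{\Theta_0}{s^3}+\frac{\Theta_1}{s^2}\Big)+e^{-m_{DS}^2s}\frac{\Theta_2}{s}. \tag{8}
$$

For a massive field $m_{DS}=m$; for a massless field $m_{DS}>0$ is arbitrary. The integral converges absolutely at large $s$ by (5) and local elliptic regularity. The other standard prescriptions differ from (8) by local curvature tensors with at most four derivatives [18].

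## III. Summation of the WKB expansion of $\langle T^\mu_\nu\rangle$

By (6), the function $\hat w=hw$ obeys

$$
4\Omega^2\hat w^2=1+\lambda^{-2}\big(2\hat w\hat w''-\hat w'^2-4Y\hat w^2\big),\qquad Y=v+\frac{(\sqrt h)''}{\sqrt h}. \tag{9}
$$

Iteration gives the formal series $w=\sum_n\lambda^{-2n}w_n$, which begins with

$$
hw_0=\frac1{2\Omega},\qquad hw_1=-\frac{Y}{4\Omega^3}-\frac{(\Omega^2)''}{16\Omega^5}+\frac{5(\Omega^2)'^2}{64\Omega^7}. \tag{10}
$$

The corresponding terms of $\mathcal Dw$ are $d_n=\mathcal D_0w_n+\mathcal D_1w_{n-1}$, with $w_{-1}=0$. Each $d_n$ is a finite sum of monomials $\omega^{2i}[l(l+1)]^j\Omega^{-2k-1}$ with $i+j-k\le1-n$. Their coefficients are local and independent of $m$. We can therefore define

$$
T_n=\Sigma[d_n],\qquad n\ge3. \tag{11}
$$

At zero temperature the $\omega$ integral leaves a rational function of $l$, so $T_n$ is a finite combination of polygamma functions and derivatives of $f$ and $r$.

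For $n\le2$ the sum diverges. Define $\vartheta_n(s)$ by making in $d_n$ the replacement

$$
\Omega^{-2k-1}\ \to\ \frac{s^{k-1/2}e^{-s(\Omega^2-m^2)}}{\Gamma(k+1/2)} \tag{12}
$$

and then applying $\Sigma$. Put

$$
T_{loc}=\int_0^\infty\Big[e^{-m^2s}\sum_{n=0}^2\lambda^{-2n}\vartheta_n(s)-\Theta_{DS}(s)\Big]ds. \tag{13}
$$

It is shown below that $\Theta_{DS}$ removes exactly the negative powers of $s$. In setting (S) this holds for every $\lambda>\lambda_c$, so $T_{loc}=T_0+\lambda^{-2}T_1+\lambda^{-4}T_2$. The approximation of [7] keeps the first two orders.

### A. The case of arbitrary throat length

**Theorem 1.** Assume (3), and let $\lambda>\gamma>\lambda_c$. There is an $\eta>0$, independent of the point, the temperature and $\lambda$, for which the following statements hold.

(i) The series $B(y)=\sum_{n\ge3}T_ny^{2n}/(2n)!$ continues holomorphically to the strip $|{\rm Im}\,y|<\eta$, where $|B(y)|\le Ce^{\gamma|y|}$. The exact tensor is

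$$
\langle T\rangle_{ren}=T_{loc}+\lambda\int_0^\infty e^{-\lambda y}B(y)\,dy. \tag{14}
$$

(ii) For any $0<\alpha\le\eta/\pi$,

$$
\langle T\rangle_{ren}=T_{loc}+\sum_{k=6}^\infty\frac{c_k}{(\alpha\lambda+1)(\alpha\lambda+2)\cdots(\alpha\lambda+k)},\qquad
c_k=\sum_{3\le n\le k/2}{k\brack 2n}\alpha^{2n}T_n, \tag{15}
$$

where ${k\brack j}$ are the unsigned Stirling numbers of the first kind. The series converges absolutely. Its tail beyond $k=J$ is $O(J^{-\alpha(\lambda-\gamma)})$.

(iii) For every $J\ge3$,

$$
\Big|\langle T\rangle_{ren}-T_{loc}-\sum_{3\le n<J}\lambda^{-2n}T_n\Big|\le\frac{C\lambda}{\lambda-\gamma}\,\frac{(2J)!}{(\eta\lambda)^{2J}}. \tag{16}
$$

The constant $C$ may depend on the point and the temperature, but not on $J$ or $\lambda$.

The proof uses the following estimate for a single mode, which is established in Appendix A.

**Lemma.** Add any constant $\Lambda\ge0$ to $\Omega^2$. For each $\gamma>\lambda_c$ there is an $\eta>0$ such that, for $\lambda>\gamma$,

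$$
\mathcal Dw=\sum_{n=0}^2\lambda^{-2n}d_n+\lambda\int_0^\infty e^{-\lambda y}b(y)\,dy. \tag{17}
$$

The function $b$ is holomorphic for $|{\rm Im}\,y|<\eta$, has the Taylor series $\sum_{n\ge3}d_ny^{2n}/(2n)!$, and satisfies

$$
|b(y)|\le C\,\Omega^{-5}e^{\gamma|y|}. \tag{18}
$$

Here $\eta$ and $C$ do not depend on $\omega$, $l$ or $\Lambda$. Moreover $\eta$ is independent of $\rho$, and $C$ is locally uniform in $\rho$. The same holds for each term of (7) separately.

*Proof of Theorem 1.* Since $\Sigma[\Omega^{-5}]<\infty$, the function $B=\Sigma[b]$, taken at $\Lambda=0$, has the analyticity, growth and Taylor series stated in (i). It remains to identify the sum with (8).

For a function of the squared mass, introduce the Pauli–Villars difference

$$
\Delta_\Lambda F=\sum_{j=0}^3(-1)^j\binom3jF(m^2+j\Lambda).
$$

Then $\Delta_\Lambda G_E=\int_0^\infty(1-e^{-\Lambda s})^3e^{-s\mathcal L}ds$ is a positive definite kernel of class $C^2$. Dominated convergence in (8) gives

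$$
\langle T\rangle_{ren}=\lim_{\Lambda\to\infty}\Big\{D\Delta_\Lambda G_E-\int_0^\infty(1-e^{-\Lambda s})^3\Theta_{DS}\,ds\Big\}. \tag{19}
$$

The differentiated mode sum for $\Delta_\Lambda G_E$ converges absolutely and locally uniformly. On the diagonal this follows from the Lemma and from $\Delta_\Lambda d_n=O(\Omega^{-5})$. Off the diagonal it follows from positivity and the Cauchy–Schwarz inequality. The delta function in $\partial_\rho\partial_{\tilde\rho}\{p(\rho_<)q(\rho_>)\}$ is independent of the mass and cancels. Hence $D\Delta_\Lambda G_E=\Sigma[\Delta_\Lambda\mathcal Dw]$.

Now insert (17). By (18), the three remainders with shifted mass are bounded by $C\Sigma[(\Omega^2+\Lambda)^{-5/2}]$, which tends to zero. The unshifted remainder gives the integral in (14). The terms with $n\le2$ give

$$
\Sigma[\Delta_\Lambda d_n]=\int_0^\infty(1-e^{-\Lambda s})^3e^{-m^2s}\vartheta_n(s)\,ds .
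$$

Therefore the integral (13), with the extra factor $(1-e^{-\Lambda s})^3$, has a finite limit as $\Lambda\to\infty$.

At small $s$ the integrand of (13) expands in integer powers, starting from $s^{-3}$. A nonzero term in $s^{-3}$, $s^{-2}$ or $s^{-1}$ would grow like $\Lambda^2$, $\Lambda$ or $\ln\Lambda$. These terms must thus vanish. The limit is $T_{loc}$, and (i) is proved.

For (ii) we follow the classical construction of factorial series [19]. The map $y=-\alpha\ln(1-x)$ sends the unit disk into the region $|{\rm Im}\,y|<\eta/2$, ${\rm Re}\,y>-\alpha\ln2$. The generating function of the Stirling numbers gives $B=\sum_kc_kx^k/k!$. By Cauchy's inequality,

$$
|dB/dx|\le C|1-x|^{-1-\alpha\gamma}.
$$

Integration over the circle $|x|=1-1/k$ then yields $|c_k|/k!\le Ck^{\alpha\gamma-1}$. On the other hand,

$$
\lambda\int_0^\infty e^{-\lambda y}x^k\,dy=\frac{k!}{(\alpha\lambda+1)\cdots(\alpha\lambda+k)}=O(k^{-\alpha\lambda}).
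$$

So (14) may be integrated term by term, and the $k$th term is $O(k^{-1-\alpha(\lambda-\gamma)})$.

For (iii), integrate (14) by parts $2J$ times. The remainder is $\lambda^{1-2J}\int_0^\infty e^{-\lambda y}B^{(2J)}(y)dy$, and $|B^{(2J)}(y)|\le C(2J)!\,\eta^{-2J}e^{\gamma y}$ for $y\ge0$. ∎

Two asymptotically flat examples show that no small parameter is involved. Both have $f=1$, and we use setting (F) with $\nu=1$. With $\chi=r\phi$, the form in (4) at $\lambda=1$ becomes

$$
\int\big[\chi'^2+(m^2+\xi R+r''/r)\chi^2\big]d\rho .
$$

Suppose that $\xi R+r''/r$ is everywhere positive and that $r$ grows linearly. By Hardy's inequality the form then exceeds a positive multiple of $\int M^2\chi^2d\rho$. Hence $\lambda_c<1$.

* For the Ellis wormhole, $r^2=\rho^2+r_0^2$, we have $|\partial_\rho^k\ln r|\le(k-1)!\,r^{-k}$ and $\xi R+r''/r=(1-2\xi)r_0^2/r^4$. Theorem 1 applies for all $m\ge0$ and $\xi<1/2$.
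* For the zero-tidal wormhole of [11,12], $r'^2=1-r_0/r$, we have $R=0$ and $r''=r_0/(2r^2)$. Cauchy's existence theorem for this equation gives (3). Theorem 1 applies for all $m\ge0$ and all $\xi$.

### B. The case of a long throat, $\lambda\gg1$

We now take setting (S) at zero temperature. Put $z=m^2r^2$, $z_{DS}=m_{DS}^2r^2$ and

$$
\mathcal K(u)=\sum_{l=0}^\infty(2l+1)e^{-u[l(l+1)+2\xi]}\sim\frac1u+a_1+a_2u+a_3u^2+\dots
$$

The standard heat expansion on the sphere gives

$$
a_1=\frac13-2\xi,\qquad a_2=\frac{a_1^2}2+\frac1{90},\qquad a_3=\frac{a_1^3}6+\frac{a_1}{90}+\frac8{2835}.
$$

Define the functions of $r$

$$
\mathcal A=\int_0^\infty\frac{du}{u^2}\Big[e^{-zu}\Big(\mathcal K-\frac1u-a_1\Big)-a_2u\,e^{-z_{DS}u}\Big],\qquad
\mathcal B=\int_0^\infty\frac{du}{u}\Big[e^{-zu}\Big(\mathcal K-\frac1u\Big)-a_1e^{-z_{DS}u}\Big],
$$

$$
X=-\frac r2\frac{d\mathcal B}{dr}=z\Big[\ln z-\psi\big(\tfrac12+i\mu\big)-\psi\big(\tfrac12-i\mu\big)\Big]+2\xi-\frac13. \tag{20}
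$$

Here $\psi$ is the digamma function and $\mu^2=z+2\xi-1/4$, which may be negative. For $m=0$ we have $X=2\xi-1/3$. Finally, set

$$
V=\frac{\mathcal A}{r^2},\qquad \Phi=\Big(\frac16-\xi\Big)\mathcal B,\qquad
Z=\frac1{r^2}\Big[(1-6\xi)\mathcal B+\Big(\frac53-8\xi\Big)X-\frac z3\frac{dX}{dz}\Big].
$$

The orders $T_0$ and $T_1$ are computed in Appendix B. Together with (16), they give

$$
\begin{aligned}
32\pi^2r^2\langle T^t_t\rangle_{ren}&=V-\lambda^{-2}\big(2\Phi''+Zr'^2\big)+O(\lambda^{-4}),\\
32\pi^2r^2\langle T^\rho_\rho\rangle_{ren}&=V-\lambda^{-2}\big(\Phi'f'/f-Zr'^2\big)+O(\lambda^{-4}),\\
64\pi^2r\,\langle T^\theta_\theta\rangle_{ren}&=V_r+\lambda^{-2}\big(\Phi_rR_2+Z_rr'^2+2Z\Box_2r\big)+O(\lambda^{-4}).
\end{aligned}\tag{21}
$$

The subscript $r$ denotes $d/dr$. For $z\gg1$ we have $\mathcal A\sim a_3/z$, and the leading term reproduces the heavy-field tensor of [7].

At a throat, where $r'=0$ and $r''>0$, these expressions reduce to

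$$
-\langle T^\rho_\rho\rangle_{ren}=-\frac{\mathcal A}{32\pi^2r^4}+O(\lambda^{-4}),\qquad
\langle T^\rho_\rho-T^t_t\rangle_{ren}=\Big(\xi-\frac16\Big)\frac{X\,r''}{8\pi^2\lambda^2r^3}+O(\lambda^{-4}). \tag{22}
$$

The redshift function does not enter the leading terms.

**Theorem 2.** Assume (3) and $\inf(m^2r^2+2\xi)>0$. At a throat with $r''>0$, the following statements hold in the vacuum state for all sufficiently large $\lambda$.

(a) The second of conditions (1) fails if $\xi\ge1/4$, whatever the mass. It also fails if $m=0$ and $\xi\ne1/6$.

(b) The second of conditions (1) holds if $\xi\le0$.

(c) Both conditions hold if $\xi=0$ and $mr>0$ is small enough.

(d) For each fixed $\xi$, at least one condition fails if $mr$ is large enough.

*Proof.* Appendix B shows that $X>0$ for $\xi\ge1/4$ and for $\xi\le0$. For $m=0$, $(\xi-\frac16)X=2(\xi-\frac16)^2$. With (22), this proves (a) and (b).

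For $\xi=0$ and $z\to0$, we have $\mathcal A=\frac1{15}\ln z+O(1)$. The tension is then positive, and (c) follows from (b).

For large $z$, we have $X\sim a_2/z>0$, so the second condition fails if $\xi>1/6$. If $\xi\le1/6$, then $a_3>0$ and the tension is negative. This proves (d). ∎

## IV. Conclusion

In a uniformly analytic static wormhole, the WKB coefficients at a single point determine the renormalized stress-energy tensor there. Equation (14) recovers the tensor for every $\lambda>\lambda_c$, and this range is optimal up to its endpoint, since no ground state exists below $\lambda_c$. Equation (15) gives the same tensor as a convergent series, without solving the mode equation. The nonlocal dependence on the geometry is recovered because an analytic metric is fixed by its derivatives at one point.

For long throats, the positive tension found in [7] at $\xi>0.2538$ comes with positive radial null energy, so those fields do not meet the Morris–Thorne conditions. A sufficiently light, massive, minimally coupled field does meet them.

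Some limits should be noted. The proved convergence of (15) is only a power law, and the admissible $\alpha$ may be small. Stretching turns flat ends into conical ones, so Theorem 2 concerns the family (2) at large $\lambda$ and makes no claim about short throats such as that of [11]. At $\xi=1/6$, and at zeros of $X$, the null energy is decided by higher orders. The background is prescribed throughout, and the semiclassical Einstein equations are not solved.

## Appendix A

This appendix proves the Lemma. Put $N=\Omega/M\ge1$. Constants are independent of $\omega$, $l$ and $\Lambda$.

**1. Liouville transformation.** By (3) there is a $\kappa>0$ with the following property. On each complex disk $|\rho-\rho_1|<2\kappa/M(\rho_1)$ with real center, the functions $f^{\pm1}$, $r^{\pm2}$ and $M^2$ are holomorphic and differ from their central values by less than ten percent. The same is true of $\Omega^2$, which is a combination of $f^{-1}$, $r^{-2}$, $M^2$ and $1$ with nonnegative coefficients.

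Let $\zeta=\int\Omega\,d\rho$. Condition (3) bounds $(1/M)'$, so $\zeta$ ranges over the whole real line. On each of the above disks $\zeta$ is injective. By Rouché's theorem its image contains the disk of radius $1.8\,\kappa N(\rho_1)$ about $\zeta_1=\zeta(\rho_1)$.

With $\chi=\sqrt{h\Omega}\,p$, equation (6) becomes

$$
(H+\lambda^2)\chi=0,\qquad H=-\partial_\zeta^2+U,\qquad U=\frac{\partial_\zeta^2\sqrt{h\Omega}}{\sqrt{h\Omega}}+\frac v{\Omega^2}.
$$

Cauchy's inequalities give

$$
|U|\le CN(\rho_1)^{-2}\qquad\text{for }|\zeta-\zeta_1|<\kappa N(\rho_1). \tag{A1}
$$

In particular, $U$ is holomorphic and uniformly bounded in the strip $|{\rm Im}\,\zeta|<\kappa$.

The quadratic form of $H+\lambda^2$ equals $\int h[p'^2+(\lambda^2\Omega^2+v)p^2]d\rho$. Since $\Omega\ge M$, definition (4) gives $H\ge-\lambda_c^2$ for every mode. The Wronskian condition in (6) gives

$$
w=\frac{\lambda}{h\Omega}\,(H+\lambda^2)^{-1}(\zeta,\zeta). \tag{A2}
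$$

**2. The Borel transform of one mode.** Let $S(y)=\sin(y\sqrt H)/\sqrt H$. Then $(H+\lambda^2)^{-1}=\int_0^\infty e^{-\lambda y}S(y)dy$ for $\lambda>\lambda_c$.

The kernel of $S$ solves a two-dimensional wave equation. Write its diagonal as $E(y,\zeta)/2$. Iteration in the characteristic coordinates gives

$$
E=\sum_{k=0}^\infty\Big(-\frac{y^2}4\Big)^k\int\prod_{j=1}^kU\Big(\zeta+\frac y2(x_j-\tilde x_j)\Big)\,d^kx\,d^k\tilde x, \tag{A3}
$$

where $0<x_1<\dots<x_k<1$, and likewise for $\tilde x$. Exchanging $x$ and $\tilde x$ shows that $E$ is even in $y$.

The region of integration has volume $(k!)^{-2}$. Hence $|E|\le\exp(|y|\sup|U|^{1/2})$, with the supremum taken over the segment from $\zeta-y/2$ to $\zeta+y/2$.

Let $\zeta_0$ be the point of observation, and let $N$ now denote its value there. By (A1), $E$ is holomorphic and satisfies

$$
|E|\le C\qquad\text{for }|y|<\kappa N,\quad|\zeta-\zeta_0|<\kappa N/2, \tag{A4}
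$$

$$
|E|\le e^{C|y|}\qquad\text{for }|{\rm Im}\,y|<\kappa,\quad|{\rm Im}\,\zeta|<\kappa/2. \tag{A5}
$$

**3. The growth rate.** For $y\ge0$ the spectral theorem gives $\|S(y)\|\le ye^{\lambda_cy}$. Let $S_0$ be the propagator for $U=0$. Its kernel equals $1/2$ inside the light cone, so it has $L^2$ norm $\sqrt{y/2}$ in either spatial variable. Applying Duhamel's formula twice gives

$$
S=S_0-S_0*US_0+S_0*US*US_0,
$$

where $*$ is convolution in $y$. By the Cauchy–Schwarz inequality the kernel of $S$ is then bounded pointwise. In particular,

$$
|E(y,\zeta)|\le C(1+|y|)^4e^{\lambda_c|y|}\qquad\text{for real }y,\zeta. \tag{A6}
$$

We now use the two-constants theorem. Suppose that a holomorphic function is bounded by $A$ on a disk of fixed radius and by $A_0\le A$ on its real diameter. Then it is bounded by $A_0^{1-\theta}A^\theta$ within distance $\eta$ of the center, where $\theta\to0$ as $\eta\to0$.

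Apply this to (A5) and (A6), first in $\zeta$ and then in $y$. For each $\gamma>\lambda_c$ we obtain an $\eta>0$, common to all modes and points, such that

$$
|E(y,\zeta)|\le Ce^{\gamma|y|}\qquad\text{for }|{\rm Im}\,y|,\ |{\rm Im}\,\zeta|<\eta. \tag{A7}
$$

**4. Application of $\mathcal D$.** Put $W=E/(2h\Omega)$. By (A2), $w=\lambda\int_0^\infty e^{-\lambda y}W\,dy$. This representation may be differentiated in $\rho$. Its expansion at large $\lambda$ therefore solves (9) and coincides with the WKB series.

Multiplication by $\lambda^{-2}$ corresponds to integrating twice in $y$. Hence

$$
\mathcal Dw=\lambda\int_0^\infty e^{-\lambda y}F(y)\,dy,\qquad F=\mathcal D_0W+\int_0^y(y-\tilde y)\,\mathcal D_1W(\tilde y)\,d\tilde y .
$$

The function $F$ is even, and $F^{(2n)}(0)=d_n$.

For $|y|<\kappa N$, the bound (A4) holds on a $\rho$ disk whose radius does not depend on the mode. Thus $W$, $W'$ and $W''$ are $O(N^{-1})$. The operator $\mathcal D_0$ and the double integration each contribute at most a factor $CN^2$. Therefore

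$$
|F|\le CN\qquad\text{for }|y|<\kappa N. \tag{A8}
$$

In the strip, (A7) gives $|\partial_\rho^jW|\le CN^{j-1}e^{\gamma|y|}$ for $j\le2$. Therefore

$$
|F|\le CNe^{\gamma|y|}\qquad\text{for }|{\rm Im}\,y|<\eta. \tag{A9}
$$

Let $b=F-\sum_{n\le2}d_ny^{2n}/(2n)!$. By (A8), $|d_n|/(2n)!\le CN(\kappa N)^{-2n}$. For $|y|\le\kappa N/2$ this gives $|b|\le CN^{-5}|y|^6$.

For $|y|\ge\kappa N/2$, we multiply the bounds on $F$ and on the subtracted polynomial by suitable powers of $2|y|/(\kappa N)\ge1$. It follows that $|b|\le CN^{-5}|y|^6e^{\gamma|y|}$ throughout the strip. Since $\gamma>\lambda_c$ was arbitrary, the factor $|y|^6$ can be absorbed. This proves (17) and (18). No cancellation between the terms of (7) was used. ∎

## Appendix B

**1. The second-order tensor.** We reduce to two dimensions, as in [20]. The first-order perturbation formula for $\mathcal L$ gives

$$
\delta\,{\rm Tr}K=s\int\sqrt g\,\Theta^{\mu\nu}\delta g_{\mu\nu}.
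$$

This holds for each $\omega$ and $l$, and order by order in $\lambda^{-2}$. At each order it is an identity between local expressions, so it can be derived for periodic profiles, where the radial trace converges.

Consequently $T_0$ and $T_1$ follow from

$$
\delta\Gamma=-\frac12\int\sqrt g\,T^{\mu\nu}\delta g_{\mu\nu},\qquad \Gamma=-\frac12\int_0^\infty\frac{ds}s\,e^{-m^2s}\,{\rm Tr}K ,
$$

where the terms of ${\rm Tr}K$ in $s^{-2}$, $s^{-1}$ and $s^0$ are subtracted as in (8).

Apply (12) to (10) and perform the Gaussian integral over $\omega$. For each spherical harmonic, the heat density with respect to the two-dimensional volume element $\sqrt{g_2}$ is

$$
\frac{e^{-sQ}}{4\pi s}\Big\{1+\lambda^{-2}\Big[s\Big(\frac{R_2}6-\xi\hat R-\frac{\Box_2r}r\Big)-\frac{s^2}6\Box_2Q+\frac{s^3}{12}Q'^2\Big]+\dots\Big\},\qquad Q=\frac{l(l+1)+2\xi}{r^2}.
$$

Integrate by parts and sum over $l$. With $u=s/r^2$, the result is

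$$
{\rm Tr}K=\frac1{4\pi}\int\sqrt{g_2}\,\Big\{\frac{\mathcal K}s+\lambda^{-2}\Big[\Big(\frac16-\xi\Big)\mathcal KR_2-\mathcal J\,\frac{r'^2}{r^2}\Big]+\dots\Big\},
$$

$$
\mathcal J=(1-6\xi)\mathcal K+(2-8\xi)u\,\mathcal K_u+\tfrac13u^2\mathcal K_{uu}.
$$

After subtraction, the integral over $s$ turns $\mathcal K/s$ into $V$ and $\mathcal K$ into $\mathcal B$. Integration by parts in $u$ shows that it turns $u\mathcal K_u$ into $X$, and $u^2\mathcal K_{uu}$ into $-X-z\,dX/dz$. Thus $\mathcal J/r^2$ becomes $Z$.

Replacing $\lambda$ in the metric by a function $n(\rho)$, we obtain

$$
\Gamma=-\frac1{8\pi}\int d\tau\,d\rho\,\Big[n\sqrt f\,V+\frac{2\Phi'(\sqrt f)'}n-\frac{\sqrt f\,Zr'^2}n\Big].
$$

Variation of $\sqrt f$, $n$ and $r$, followed by setting $n=\lambda$, gives the three lines of (21).

**2. The function $X$.** For $z>0$, the definition of $\mathcal B$ gives $X/z=\int_0^\infty e^{-zu}(\mathcal K-u^{-1}-a_1)\,du$. This tends to zero as $z\to\infty$, and

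$$
-\frac d{dz}\frac Xz=\sigma(z+2\xi)-\frac1z-\frac{a_1}{z^2},\qquad \sigma(x)=\sum_{l=0}^\infty\frac{2l+1}{[l(l+1)+x]^2}. \tag{B1}
$$

Integration using the partial-fraction expansion of $\psi$ gives (20). To show that $X>0$, it suffices to show that the right side of (B1) is positive.

We first prove

$$
\sigma\big(z+\tfrac12\big)>\frac1z-\frac1{6z^2}\qquad(z>0). \tag{B2}
$$

This is trivial for $z\le1/6$, so let $z>1/6$. The right side equals $\int_z^\infty(x^{-2}-x^{-3}+zx^{-4})\,dx$.

Put $\delta=l+\frac12$ and $c=\delta^2+\frac14+z$. The intervals $[c-\delta,c+\delta]=[l^2+z,(l+1)^2+z]$ partition $[z,\infty)$. The $l$th term of the sum, minus the integral over the $l$th interval, is

$$
\frac{2\delta}{(c^2-\delta^2)^3}\Big[\frac14\Big(c-\frac83\delta^2\Big)^2+\delta^4\Big(\frac59+\frac1{12\delta^2}-\frac{\delta^2}{c^2}\Big)\Big].
$$

For $l\ge1$ we have $\delta^2/c^2<4/9$. For $l=0$ we have $c>2/3$, so $\delta^2/c^2<9/16<5/9+1/3$. Every difference is positive, which proves (B2).

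If $\xi\ge1/4$, put $\varepsilon=2\xi-\frac12\ge0$. Then

$$
\sigma(z+2\xi)>\frac1{z+\varepsilon}-\frac1{6(z+\varepsilon)^2}\ge\frac1z-\frac{\varepsilon+1/6}{z^2}=\frac1z+\frac{a_1}{z^2}.
$$

Hence $X>0$ for $z>0$. For $m=0$, $X=2\xi-\frac13>0$ as well.

For $\xi\le0$ we use

$$
\sigma(x)>\frac1x+\frac1{3x^2}\qquad(x>0). \tag{B3}
$$

For $x\ge1$, the bound (B2) exceeds the right side by $(x-1)/[12x^2(x-\frac12)^2]\ge0$. For $x\le1$, the first two terms of the sum give $\sigma>x^{-2}+\frac13$. This exceeds the right side by $(1-x)(2-x)/(3x^2)\ge0$.

Finally, take $x=z+2\xi$, so that $0<x\le z$. Then $1/x\ge1/z-2\xi/z^2$, and (B3) gives $\sigma(z+2\xi)>1/z+a_1/z^2$. Hence $X>0$ in this case too.
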